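\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tm}[1]{\|#1\|}

\title{A short proof of Strassen's theorem for biased convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-step martingale is $\beta$-biased if its conditional terminal law puts mass at least $\beta$ on the top of its support. Acciaio, Beiglb\"ock, Kolosov and Pammer identified the possible marginals of such martingales by a theorem of Strassen type. We prove their theorem in about a page. Once the top of the support is carried along as a third coordinate, being biased becomes a linear condition that survives weak limits, and one separation argument finishes the proof. Neither the classical Strassen theorem nor weak transport duality is needed. We also give a short joint proof of their two representation theorems for compensated Poisson integrals.
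\end{abstract}

\section{Introduction}

The pairs of laws that occur as marginals of a martingale are exactly the pairs in convex order, by a theorem of Strassen \cite{St65}. With a view to American options, Acciaio, Beiglb\"ock, Kolosov and Pammer \cite{ABKP} found the corresponding criterion for a smaller class of martingales. The purpose of this note is to prove their criterion directly.

Fix $\beta\in[0,1)$, and let $\Pc_1(\R)$ be the set of probabilities on $\R$ with finite first moment. For $\rho\in\Pc_1(\R)$ write $\bar\rho$ for its mean and $S(\rho):=\sup\supp\rho\in(-\infty,\infty]$. With the convention $\rho(\{\pm\infty\})=0$, set
\[
\A_\beta(x):=\bigl\{\rho\in\Pc_1(\R):\ \bar\rho=x,\ \rho(\{S(\rho)\})\ge\beta\bigr\}.
\]
A martingale $(X_0,X_1)$ with respect to some filtration $(\F_0,\F_1)$ is \emph{$\beta$-biased} if $\law(X_1|\F_0)\in\A_\beta(X_0)$ a.s. The laws of those with $X_0\sim\mu$ and $X_1\sim\nu$ form the set $\cpl_\beta(\mu,\nu)$. For $g$ in the space $C_L(\R)$ of continuous functions of at most linear growth, the \emph{$\beta$-envelope} is
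\[
g_\beta(x):=\inf\{\rho(g):\rho\in\A_\beta(x)\},\qquad\text{where }\rho(g):=\textstyle\int g\,d\rho.
\]
The \emph{$\beta$-biased order} $\mu\prec_\beta\nu$ means that $\mu(g_\beta)\le\nu(g)$ for every $g\in C_L(\R)$.

\begin{theorem}[{$\beta$-biased Strassen, \cite[Theorem 1.1]{ABKP}}]\label{thm:main}
For all $\beta\in[0,1)$ and $\mu,\nu\in\Pc_1(\R)$,
\[
\cpl_\beta(\mu,\nu)\neq\emptyset\quad\Longleftrightarrow\quad\mu\prec_\beta\nu .
\]
\end{theorem}

Section~\ref{sec:main} contains the whole proof. Its tools are Prokhorov's theorem, the portmanteau theorem and Hahn--Banach separation. It includes the case $\beta=0$, which is Strassen's theorem on the line.

Two companion results in \cite{ABKP} represent biased martingales by stochastic integrals. Let $N$ be a Poisson process of rate one relative to a filtration $(\F_t)_{t\ge0}$ such that $\F_0$ carries a uniform random variable, and put $M_t:=t-N_t$. Call a process $H$ \emph{admissible} if it is predictable and nonnegative with $\E\int_0^\infty H_t\,dt<\infty$. \emph{Strongly} $\beta$-biased martingales, and the set $\cpl_{s\beta}(\mu,\nu)$ of their laws, are defined as above with $\rho(\{S(\rho)\})>\beta$.

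\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{ABKP}}]\label{thm:poisson}
Let $\beta\in(0,1)$, $t_\beta:=\log(1/\beta)$ and $\mu,\nu\in\Pc_1(\R)$.
\begin{enumerate}
\item $\cpl_\beta(\mu,\nu)\ne\emptyset$ if and only if $X_0+\int_0^{t_\beta}H\,dM\sim\nu$ for some $\F_0$-measurable $X_0\sim\mu$ and some admissible $H$.
\item $\cpl_{s\beta}(\mu,\nu)\ne\emptyset$ if and only if $X_0+\int_0^{\tau}H\,dM\sim\nu$ for some such $X_0$, $H$ and some stopping time $\tau<t_\beta$.
\end{enumerate}
\end{theorem}

We prove both parts at once in Section~\ref{sec:poisson}, which plays no role in Theorem~\ref{thm:main}.

\paragraph{Earlier work and idea of the proof.}
Strassen \cite[Theorem 7]{St65} solved marginal problems with closed convex constraints by separation, and the last step of our proof is his argument, written out in full. Bayraktar, Zhang and Zhou \cite[Proposition 2.1]{BZZ} combine that argument with measurable selection to obtain envelope criteria for general constraints on the transition kernel. They too assume convexity and closedness.

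For biased martingales these two properties are the actual difficulty, since $\A_\beta(x)$ need not be convex. For instance, $\A_{1/2}(0)$ contains $\frac12(\delta_{-1}+\delta_1)$ and $\frac12(\delta_{-2}+\delta_2)$ but not their average. The proof in \cite{ABKP}, the only earlier one we know, therefore describes all mixtures of elements of $\A_\beta(x)$. It splits these elements into simpler laws, and characterizes the mixtures by test functions through a distorted reflection and Strassen's theorem. It then applies the weak transport duality of \cite{BBP}, and uses a measurable version of the splitting to return from couplings to martingales.

We avoid describing the mixtures. Instead we keep the variable $S=S(\law(X_1|\F_0))$, and observe that the conditions on the law of $(X_0,S,X_1)$ are linear and closed. Storing time-zero information in an extra coordinate is a familiar device: in \cite{BBP} the entire conditional law is stored. Here a single number is enough.

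\paragraph{Notation.}
We write $\Rb:=[-\infty,\infty]$, a compact metrizable space, and $\tm{\alpha}$ for the total mass of a measure $\alpha$. The set $\Pc_1(\R)$ carries the topology generated by the maps $\rho\mapsto\rho(g)$, $g\in C_L(\R)$. This is the topology of the $1$-Wasserstein metric; a sequence converges in it exactly when it converges weakly and has uniformly integrable first moments \cite[Chapter 6]{Vi09}.

\section{Biased martingales and biased Strassen}\label{sec:main}

\subsection{A linear description of biased martingales}

\begin{lemma}\label{lem:triple}
A probability $\pi$ on $\R^2$ with finite first moments is the law of a $\beta$-biased martingale if and only if there is a random vector $(X_0,S,X_1)$ in $\R\times\Rb\times\R$ with $(X_0,X_1)\sim\pi$ such that, for all bounded continuous $h:\R\times\Rb\to[0,\infty)$,
\begin{align}
\P[X_1\le S]&=1,\label{eq:a}\\
\E\bigl[h(X_0,S)\,(\one_{\{X_1=S\}}-\beta)\bigr]&\ge0,\label{eq:b}\\
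\E\bigl[h(X_0,S)\,(X_1-X_0)\bigr]&=0.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Given a $\beta$-biased martingale, let $\rho:=\law(X_1|\F_0)$ and $S:=S(\rho)$. This variable is $\F_0$-measurable because $\{S\le r\}=\{\rho((r,\infty))=0\}$. Conditioning on $\F_0$ gives \eqref{eq:a}--\eqref{eq:c}.

Conversely, put $\F_0:=\sigma(X_0,S)$, $\F_1:=\sigma(X_0,S,X_1)$ and $\rho:=\law(X_1|\F_0)$. Any bounded Borel $h\ge0$ is a $\law(X_0,S)$-a.e.\ limit of uniformly bounded, nonnegative continuous functions, so \eqref{eq:b} and \eqref{eq:c} extend to such $h$. The three conditions thus say that, almost surely, $\rho$ has no mass to the right of $S$, that $\rho(\{S\})\ge\beta$, and that $\bar\rho=X_0$. If $\beta>0$, the first two force $S=S(\rho)$. If $\beta=0$, only the third is needed. In both cases $\rho\in\A_\beta(X_0)$.
\end{proof}

\begin{lemma}\label{lem:closed}
The set $K:=\{(\mu,\nu):\cpl_\beta(\mu,\nu)\ne\emptyset\}$ is convex and closed in $\Pc_1(\R)^2$.
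\end{lemma}

\begin{proof}
Conditions \eqref{eq:a}--\eqref{eq:c} are linear in the law of $(X_0,S,X_1)$, so $K$ is convex.

Let $(\mu_n,\nu_n)\in K$ converge to $(\mu,\nu)$, and take vectors $(X_0^n,S^n,X_1^n)$ as in Lemma~\ref{lem:triple}. Their laws are tight, since $\mu_n$ and $\nu_n$ converge and $\Rb$ is compact. Along a subsequence they converge in law to some $(X_0,S,X_1)$, where $X_0\sim\mu$ and $X_1\sim\nu$. The sets $\{y\le s\}$ and $\{y=s\}$ are closed, so the bounded functions
\[
\one_{\{y\le s\}}\qquad\text{and}\qquad h(x,s)(\one_{\{y=s\}}-\beta)
\]
are upper semicontinuous. By the portmanteau theorem, \eqref{eq:a} and \eqref{eq:b} pass to the limit. So does \eqref{eq:c}, because $X_1^n-X_0^n$ is uniformly integrable. Hence $(\mu,\nu)\in K$.
\end{proof}

\subsection{Separation}

Note that $g_\beta(x)=\inf_{\rho\in\A_\beta(0)}\int g(x+y)\,\rho(dy)$ is an infimum of continuous functions, hence Borel, and that $g_\beta\le g$. Thus $\mu(g_\beta)$ is well defined in $[-\infty,\infty)$.

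\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(X_0,X_1)$ is a $\beta$-biased martingale with marginals $\mu,\nu$, then $g_\beta(X_0)\le\E[g(X_1)|\F_0]$ by the definition of $g_\beta$. Taking expectations gives $\mu\prec_\beta\nu$.

Now suppose $(\mu,\nu)\notin K$. Consider the space of pairs $(\mu',\nu')$ of finite signed measures with finite first moment, with the weak topology of the functionals $\nu'(g)-\mu'(f)$, $f,g\in C_L(\R)$. It induces the given topology on $\Pc_1(\R)^2$. By Lemma~\ref{lem:closed}, the point $(\mu,\nu)$ therefore lies outside the closure of the convex set $K$. The Hahn--Banach theorem yields $f,g\in C_L(\R)$ and $c\in\R$ with
\[
\nu(g)-\mu(f)<c\le\nu'(g)-\mu'(f)\qquad\text{for all }(\mu',\nu')\in K.
\]
If $\rho\in\A_\beta(x)$, then $(\delta_x,\rho)\in K$, as one sees by taking $\F_0$ trivial. Hence $f(x)+c\le\rho(g)$, and the infimum over $\rho$ gives $f+c\le g_\beta$. It follows that
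\[
\nu(g)<\mu(f)+c\le\mu(g_\beta),
\]
so $\mu\prec_\beta\nu$ fails.
\end{proof}

\begin{remark}
In \cite[Definition 2.9]{ABKP}, biased couplings are also described as the couplings $\pi$ whose kernel $\pi_x$ is, for $\mu$-a.e.\ $x$, a mixture of elements of $\A_\beta(x)$. Our proof covers this reading as well. Such a kernel satisfies $g_\beta(x)\le\pi_x(g)$, which gives $\mu\prec_\beta\nu$. In the other direction, for a vector as in Lemma~\ref{lem:triple}, $\pi_x$ is the mixture over $s$ of the laws $\law(X_1|X_0=x,S=s)\in\A_\beta(x)$.
\end{remark}

\section{Biased martingales and Poisson integrals}\label{sec:poisson}

The harder half of Theorem~\ref{thm:poisson} is that Poisson integrals produce biased couplings. In \cite{ABKP} this rests on a gluing theorem and an approximation, followed by a separate analysis of the strong case. We derive both cases from one inequality. Recall that for admissible $H$ the pathwise integral $\int H\,dM$ is a martingale of integrable variation.

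\subsection{A comparison of the two tails}

\begin{lemma}\label{lem:tails}
Let $H$ be admissible and $\tau$ a bounded stopping time. Set $Y:=\int_0^\tau H\,dM$ and $W:=e^\tau-1$. Then, for every $k\ge0$,
\[
\E[(Y-kW)_+\,|\,\F_0]\le\E[(-Y-k)_+\,|\,\F_0],
\]
with equality for $k=0$.
\end{lemma}

\begin{proof}
Let $Y_t:=\int_0^tH\,dM$, $\phi_t(y):=\min\{(y+k)_+,\,ke^t\}$ and $U_t:=\phi_t(Y_t)$. If $N$ jumps at time $t$, then $U$ falls by
\[
J_t:=\phi_t(Y_{t-})-\phi_t(Y_{t-}-H_t).
\]
Since $\phi_t$ is nonnegative, nondecreasing and $1$-Lipschitz, $0\le J_t\le\min\{H_t,U_{t-}\}$. In particular, the predictable process $J$ is admissible.

Between jumps, $U$ is absolutely continuous, and at each time it equals one of $0$, $ke^t$ and $Y_t+k$. Two absolutely continuous functions have the same derivative a.e.\ on the set where they agree. So for a.e.\ $t$ we have $U'_t=U_t$ (in the first two cases) or $U'_t=H_t$ (in the third). Either way $U'_t\ge J_t$. As $U_0=k$, we obtain
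\[
Y+(-Y-k)_+-(Y-kW)_+=U_\tau-k=\int_0^\tau U'_t\,dt-\int_0^\tau J\,dN\ge\int_0^\tau J\,dM .
\]
Both $Y$ and the last integral have mean zero given $\F_0$, and the two claims follow.
\end{proof}

\subsection{Integral characterization of both orders}

We use Strassen's theorem with a parameter, due to Leskel\"a and Vihola \cite[Theorem 1.3]{LV17}: if $(P_x)$ and $(Q_x)$ are probability kernels from a measurable space to $\R$ with finite first moments, and $P_x$ is below $Q_x$ in convex order for every $x$, then there is a kernel $(R_x)$ such that each $R_x$ is a martingale coupling of $P_x$ and $Q_x$.

Step 1 below adapts the reflection idea of \cite[Lemma 2.4]{ABKP}, with the random weight $W$ in place of a constant. Step 2 is the construction of \cite[Corollary 4.6]{ABKP}, written as the martingale of Dubins and Gilat \cite{DG78} on an exponential time scale.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
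\emph{Step 1: from integrals to biased martingales.}
Let $X_0$ and $H$ be as in the theorem, let $\tau\le t_\beta$ be a stopping time, and define $Y,W$ as in Lemma~\ref{lem:tails}. Write $\P_x$ and $\E_x$ for the conditional law of $(Y,W)$ given $X_0=x$ and its expectation. Since $W>0$ on $\{Y>0\}$, we may define finite measures on $(0,\infty)$ by
\[
\alpha_x(A):=\E_x\bigl[W\,\one_{\{Y>0,\ Y/W\in A\}}\bigr],\qquad
\gamma_x(A):=\P_x[-Y\in A].
\]
Apply Lemma~\ref{lem:tails} for rational $k$ and use continuity in $k$. For $\mu$-a.e.\ $x$ this gives
\[
\int(z-k)_+\,\alpha_x(dz)\le\int(z-k)_+\,\gamma_x(dz)<\infty\qquad\text{for all }k\ge0,
\]
with equality at $k=0$. Comparing right derivatives at $0$ shows that $\tm{\alpha_x}\ge\tm{\gamma_x}$. The measure $\gamma_x+(\tm{\alpha_x}-\tm{\gamma_x})\delta_0$ has the same mass and first moment as $\alpha_x$, so by the last display it dominates $\alpha_x$ in convex order.

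Couple these two measures by the quoted theorem, after normalizing; if $\alpha_x=0$ there is nothing to couple. Disintegrate the coupling along its first coordinate, delete the mass sent to $0$, and reflect. The result is a subprobability kernel $\kappa_{x,z}$ on $(-\infty,0)$, measurable in $(x,z)$, such that for $\mu$-a.e.\ $x$
\begin{equation}\label{eq:kappa}
\int y\,\kappa_{x,z}(dy)=-z\quad\text{for $\alpha_x$-a.e.\ }z,\qquad
\int\kappa_{x,z}\,\alpha_x(dz)=\P_x[Y\in\cdot\,,\,Y<0].
\end{equation}
Consider the random measure
\[
\sigma:=\one_{\{Y\ge0\}}\,\delta_Y+\one_{\{Y>0\}}\,W\kappa_{X_0,Y/W}.
\]
By \eqref{eq:kappa}, $\int y\,\sigma(dy)=0$ a.s.\ and $\E[\sigma|X_0]=\law(Y|X_0)$. Moreover $\tm{\sigma}\le1+W=e^\tau$, and unless $\sigma=0$ it has an atom of mass one at the top of its support.

Hence $\P(d\omega)\,\sigma(\omega,dy)$ is a probability on $\Omega\times\R$ under which $(X_0,X_0+y)$ has the law of $(X_0,X_0+Y)$. Reveal $\omega$ at time $0$ and $y$ at time $1$. The conditional law of $y$ given $\omega$ is $\sigma/\tm{\sigma}$, which is centred and has a top atom of mass at least $e^{-\tau}$. So $(X_0,X_0+y)$ is a $\beta$-biased martingale, and it is strongly $\beta$-biased if $\tau<t_\beta$.

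\medskip
\emph{Step 2: from biased martingales to integrals.}
Take a $\beta$-biased martingale $(X'_0,X'_1)$ with marginals $\mu,\nu$ and filtration $(\F_0',\F_1')$. As $\F_0$ carries a uniform variable, there is an $\F_0$-measurable random probability $\rho$ with the same distribution as $\law(X_1'|\F_0')$. Put
\[
X_0:=\bar\rho,\qquad S:=S(\rho),\qquad\tau:=-\log\rho(\{S\}).
\]
Then $X_0\sim\mu$ and $\E\rho=\nu$. The time $\tau$ is $\F_0$-measurable, hence a stopping time, and $\tau\le t_\beta$, with strict inequality in the strongly biased case.

For $t>0$ let $q(t)$ be the left quantile of $\rho$ at level $1-e^{-t}$, and set $m(t):=e^t\int_t^\infty e^{-u}q(u)\,du$. Then $m(0)=X_0$, $m\ge q$, $m'=m-q$ a.e., and $m=q=S$ on $(\tau,\infty)$. With $\tau_1$ the first jump time of $N$, define
\[
H_t:=(m(t)-q(t))\,\one_{\{0<t\le\tau_1\}}.
\]
This process is predictable and nonnegative, and vanishes after $\tau$. It is admissible because $\int_0^\infty H_t\,dt\le S-X_0\le\beta^{-1}\int|y-X_0|\,\rho(dy)$, and the right-hand side has finite mean. Finally,
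\[
X_0+\int_0^{\tau}H\,dM=X_0+\int_0^{t_\beta}H\,dM=m(\tau_1)-\bigl(m(\tau_1)-q(\tau_1)\bigr)=q(\tau_1).
\]
Since $1-e^{-\tau_1}$ is uniform and independent of $\F_0$, the conditional law of $q(\tau_1)$ given $\F_0$ is $\rho$. Its law is therefore $\nu$.
\end{proof}

\end{document}
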